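\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}
\def\T{\ensuremath{\mathbb T}}
\def\R{\ensuremath{\mathbb R}}

\title{Integrability from many group rotations:\\ a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a measurable real function on a compact Abelian group $G$, and let $(n_k)$ be a strictly increasing sequence of integers. Assume that, for every $\alpha$ in a set of positive Haar measure, the tail $f(x+n_k\alpha)/k$ of the ergodic averages is bounded for a.e.\ $x$.

Buczolich and Keszthelyi showed by Fourier analysis that this forces $f\in L^1(G)$ when $G$ is locally connected, and also when $G$ is the group of $p$-adic integers and $n_k=k$.

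We derive both theorems from one application of the Cauchy--Schwarz inequality to the number of large terms of the tail. Each type of group then needs only a few lines.
\end{abstract}

\section{Introduction}

A theorem of Z.~Buczolich \cite{B1} says that a measurable function $f$ on the circle $\T$ is integrable as soon as the averages
$$\frac1{N+1}\sum_{k=0}^N f(x+k\alpha)$$
converge almost everywhere for each $\alpha$ in a set of positive measure. In \cite{BK} Z.~Buczolich and G.~Keszthelyi extended this to compact, locally connected Abelian groups and arbitrary increasing sequences $(n_k)$ of times, and to the ordinary averages on the $p$-adic integers $Z_p$. They needed only the boundedness of the tail $f(x+n_k\alpha)/k$. These two results are Theorems 1 and 7 of \cite{BK}, and they appear below, with the same hypotheses, as Theorems \ref{thconn} and \ref{thpadic}. Our purpose is to give them a short common proof.

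The argument of \cite{BK} expands an auxiliary function of $(x,\alpha)$ into a Fourier series in $x$, and then estimates Fourier coefficients in $\alpha$. Locally connected groups are reduced to connected ones by a structure theorem. On $Z_p$ the torsion of the dual group calls for a reduction to units, an additional averaging over blocks of length $p^\kappa$, and a separate treatment of $p=2$.

We avoid all of these steps. We choose $x$ and $\alpha$ at random and count the large terms of the tail. If $f\notin L^1(G)$, the expected count is infinite. Claim \ref{clmain} turns a bound on the number of \emph{pairs} of large terms into a contradiction. That bound depends only on the distribution of the multiples $n\alpha$, which is uniform on the subgroup $nG$.

We now turn to the background and to the sources of the method. The subject goes back to an example of P.~Major \cite{Ma}, in which the Birkhoff averages of a non-integrable function converge to different limits under two ergodic transformations. On $\T$, the set of good rotations of a non-integrable function can be locally uncountable, as R.~Svetic \cite{Sv} showed, and it can even have Hausdorff dimension one \cite{B2}. It is also proved in \cite{BK} that the $p$-adic theorem fails for a countable product of copies of $Z_p$. The counterexamples given there are already short, and we do not revisit them.

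The second moment method used here is the classical one of Chung and Erd\H{o}s \cite{CE} and of Kochen and Stone \cite{KS}. Its closest precedent in our setting is the doubly metric theorem of Cassels \cite[Chapter VII, Theorem II]{Ca}, which rests on the pairwise independence of the points $x+n\alpha$ of a torus. Harrap \cite[Appendix]{Ha} extended that theorem to arbitrary measurable targets, and for tori Theorem \ref{thconn} can be read off from his version. For pairwise independent sequences on a compact group see also Joffe \cite{Jo}. Working with the tail is an idea of \cite{B1} and \cite{BK}, and restricting $\alpha\in Z_p$ to a fixed valuation is an idea of \cite{BK}. What we add is the observation that one second moment estimate covers both theorems, together with the computation \eqref{padic}, which makes it work on $Z_p$ although pairwise independence fails there. No result of these papers is used in our proofs.

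\section{Preliminaries}

Throughout, $G$ is a compact Hausdorff Abelian group, written additively, $m$ is its Haar probability measure, and $\mu=m\times m$. Given a measurable $f:G\to\R$ and a strictly increasing sequence of integers $(n_k)$, we follow the notation of \cite{BK} and put
$$M_N^\alpha f(x)=\frac1{N+1}\sum_{k=0}^N f(x+n_k\alpha),$$
$$\Gamma_f=\{\alpha\in G: M_N^\alpha f(x)\text{ converges for a.e. }x\},$$
$$\Gamma_{f,b}=\Big\{\alpha\in G:\limsup_{k\to\infty}\frac{|f(x+n_k\alpha)|}{k}<\infty\text{ for a.e. }x\Big\}.$$
The identity $f(x+n_k\alpha)=(k+1)M_k^\alpha f(x)-kM_{k-1}^\alpha f(x)$ shows that $\Gamma_f\subset\Gamma_{f,b}$.

We do not assume that $G$ is metrizable, so a word on measurability is needed. Changing $f$ on a null set affects neither $\Gamma_f$ nor $\Gamma_{f,b}$. By Lusin's theorem $f$ is an a.e.\ limit of continuous functions, so we may take $f$ to be Baire measurable. From now on ``measurable'' means Baire measurable, which for metrizable $G$ is the same as Borel measurable. The Baire $\sigma$-algebra of $G\times G$ is the product of those of the factors. Hence Fubini's theorem applies to the functions $(x,\alpha)\mapsto f(x+n\alpha)$, and $\Gamma_{f,b}$ is measurable.

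We use two standard facts about compact groups. First, a compact connected Abelian group $H$ is divisible, that is, $nH=H$ for every integer $n\ne0$; see \cite[24.25]{HR}. Second, if the subgroup $nG$ is open, then for every measurable $E\subset G$
\begin{equation}\label{haar}
m\{\alpha\in G: n\alpha\in E\}=\frac{m(E\cap nG)}{m(nG)}\le\frac{m(E)}{m(nG)}.
\end{equation}
Indeed, the image of $m$ under $\alpha\mapsto n\alpha$ is a translation invariant probability measure on the compact group $nG$. By the uniqueness of Haar measure it is the normalized restriction of $m$ to $nG$.

The letter $g$ always denotes a measurable function from $G$ to $\{0,1,2,\dots\}$. For measurable $E\subset G$ and an integer $t\ge1$ we have
\begin{equation}\label{layer}
\sum_{r=1}^\infty t\cdot m(E\cap\{g\ge tr\})=\int_E t\lfloor g/t\rfloor\,dm\le\int_E g\,dm,
\end{equation}
with equality when $t=1$.

\section{Main results}

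We begin with locally connected groups.

\begin{theorem}[{\cite[Theorem 1]{BK}}]\label{thconn}
Let $G$ be a compact, locally connected Abelian group, let $(n_k)$ be a strictly increasing sequence of integers, and let $f:G\to\R$ be measurable. If $m(\Gamma_{f,b})>0$, in particular if $m(\Gamma_f)>0$, then $f\in L^1(G)$.
\end{theorem}

The second moment argument is contained in the following Claim. It holds on every compact Abelian group, and we will use it again for $Z_p$.

\begin{claim}\label{clmain}
Let $U\subset G$ be measurable and let $0<C<\infty$. Assume that for every $g$ and every $k\ge1$
\begin{equation}\label{pairs}
\sum_{l>k}m\{\alpha\in U: g((n_l-n_k)\alpha)\ge l\}\le C\int_G g\,dm.
\end{equation}
Then every measurable $f:G\to\R$ with $m(\Gamma_{f,b}\cap U)>0$ belongs to $L^1(G)$.
\end{claim}

\begin{proof}
Put $B=\Gamma_{f,b}\cap U$ and $b=m(B)>0$. For $K=1,2,\dots$ let
$$E_K=\{(x,\alpha)\in G\times B: |f(x+n_k\alpha)|\ge Kk\text{ for some }k\ge1\}.$$
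Since $B\subset\Gamma_{f,b}$, the sets $E_K$ decrease to a null set, so $\mu(E_K)\to0$.

Fix positive integers $K$ and $N$, and set
$$g=\min(N,\lfloor |f|/K\rfloor),\qquad I=\int_G g\,dm=\sum_{k\ge1}m\{g\ge k\},$$
$$A_k=\{(x,\alpha)\in G\times B: g(x+n_k\alpha)\ge k\},\qquad S=\sum_{k\ge1}\chi_{A_k}.$$
Then $S\le N$, and $S$ vanishes outside $E_K$. By translation invariance $\mu(A_k)=b\cdot m\{g\ge k\}$, hence $\int S\,d\mu=bI$.

To count pairs, we substitute $y=x+n_k\alpha$ for fixed $\alpha$, change the order of integration, and apply \eqref{pairs} to the translate $g(y+\cdot)$:
\begin{align*}
\sum_{l>k}\mu(A_k\cap A_l)
&=\int_{\{g\ge k\}}\sum_{l>k}m\{\alpha\in B: g(y+(n_l-n_k)\alpha)\ge l\}\,dm(y)\\
&\le CI\cdot m\{g\ge k\}.
\end{align*}
Summing over $k$ gives $\int S^2\,d\mu\le bI+2CI^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
b^2I^2=\Big(\int_{E_K}S\,d\mu\Big)^2\le\mu(E_K)\,(bI+2CI^2).
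\end{equation}

If $f\notin L^1(G)$, then $I\to\infty$ as $N\to\infty$ with $K$ fixed. Dividing \eqref{cs} by $I^2$ and passing to the limit, we get $\mu(E_K)\ge b^2/(2C)$ for every $K$. This contradicts $\mu(E_K)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconn}]
Let $G_0$ be the component of $0$ in $G$. It is a compact connected subgroup, and it is open because $G$ is locally connected. For $n\ne0$ we have $nG\supset nG_0=G_0$, so $nG$ is open and $m(nG)\ge m(G_0)>0$. By \eqref{haar} and \eqref{layer},
$$\sum_{l>k}m\{\alpha\in G: g((n_l-n_k)\alpha)\ge l\}\le\sum_{l>k}\frac{m\{g\ge l\}}{m(G_0)}\le\frac1{m(G_0)}\int_G g\,dm.$$
Thus Claim \ref{clmain} applies with $U=G$ and $C=1/m(G_0)$.
\end{proof}

\begin{remark}
This proof uses only that the $n_k$ are distinct and that $G_0$ is open, that is, $G$ has finitely many components.
\end{remark}

On $Z_p$ the measures $m(nG)$ are not bounded away from zero, so the factor $1/m(nG)$ in \eqref{haar} can be large. For $n_k=k$, however, it is at least $p^i$ only when $n$ is a multiple of $p^i$, and the sparseness of these multiples makes up for the loss.

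\begin{theorem}[{\cite[Theorem 7]{BK}}]\label{thpadic}
Let $p$ be a prime, $G=Z_p$ and $n_k=k$, and let $f:G\to\R$ be measurable. If $m(\Gamma_{f,b})>0$, in particular if $m(\Gamma_f)>0$, then $f\in L^1(G)$.
\end{theorem}

\begin{proof}
The sets $U_j=p^jZ_p\setminus p^{j+1}Z_p$, $j\ge0$, form a partition of $Z_p\setminus\{0\}$, and $m(\{0\})=0$. Hence we can fix $j$ with $m(\Gamma_{f,b}\cap U_j)>0$.

Write a positive integer $d$ as $d=p^ir$ with $p\nmid r$. Then $dG=p^iZ_p$ has measure $p^{-i}$, and $d\alpha\in U_{i+j}$ whenever $\alpha\in U_j$. We apply \eqref{haar} with $E=U_{i+j}\cap\{g\ge d\}$, and then \eqref{layer} with $t=p^i$:
\begin{equation}\label{padic}
\begin{split}
\sum_{d\ge1}m\{\alpha\in U_j: g(d\alpha)\ge d\}
&\le\sum_{i\ge0}\sum_{r\ge1}p^i\,m(U_{i+j}\cap\{g\ge p^ir\})\\
&\le\sum_{i\ge0}\int_{U_{i+j}}g\,dm\le\int_G g\,dm.
\end{split}
\end{equation}
Taking $d=l-k$ and noting that $l\ge d$, we obtain \eqref{pairs} with $U=U_j$ and $C=1$. Claim \ref{clmain} now gives $f\in L^1(G)$.
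\end{proof}

\end{document}
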